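\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
{\bf\LARGE Rotating black holes and an exact, duality\\[2mm] invariant first order formalism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The duality invariant principal functions known for axisymmetric black holes contain the solution they describe, and obey the Hamilton--Jacobi equation only on that solution. We replace them by exact solutions of a Hamilton--Jacobi equation, with an integrable flow, in every symmetric supergravity. We first prove that the De Donder--Weyl theory cannot give a duality invariant flow for a rotating black hole in the Kerr orbit. The obstruction is the commutator of the Noether matrix $Q$ with the rotation matrix $Q_\psi$. It disappears in Lepage's theory, where the principal 1-form also has components along the fields. There we find one invariant formula for the principal 1-form of any family of solutions given by Riemann--Hilbert data, and evaluate it in closed form for solitons with any number of centers. For the Kerr orbit we obtain an elementary expression in the fields and the coordinates, whose only continuous parameter is the extremality parameter. The charges and the angular momentum arise as integration constants.
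\end{abstract}

\section{Introduction}

Static, spherically symmetric black holes in supergravity obey first order equations generated by a fake superpotential \cite{CD,PSVV}. This function is the Hamilton characteristic function $\mathcal W$ of the radial problem \cite{ADOT}. It is useful for three reasons: it solves the Hamilton--Jacobi (HJ) equation on an open set of field space, it describes a whole family of solutions at once, and it is duality invariant.

Much less is available for stationary solutions. First order systems are known for classes of extremal black holes with a flat three-dimensional base \cite{GGKP,Yer,BK}. The general axisymmetric case was treated by Andrianopoli, D'Auria, Giaccone and Trigiante \cite{ADGT}, and to our knowledge theirs is still the most general result. They applied the De Donder--Weyl--Hamilton--Jacobi (DWHJ) theory to the two-dimensional $\sigma$-model with target $G_{(3)}/H^*$, and attached to each solution $z^a=\xi^a(x)$ two duality invariant functions $S^m$. The solution is only \emph{weakly} embedded in these functions: they are built from $\xi$, and they satisfy the HJ equation only at $z=\xi$. The same paper introduced a constant matrix $Q_\psi$ which, together with the Noether matrix $Q$, encodes the rotation. It left open the multicenter case and the use of integrability.

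Our aim is to recover all three properties of $\mathcal W$ for rotating solutions. We obtain the following results.
\begin{enumerate}
\item DWHJ functions can describe a solution together with its nearby $H^*$-transforms only if $[Q,Q_\psi]$ is central in the Lie algebra of $H^*$. This fails for every rotating solution in the Kerr orbit, so the formalism has to be enlarged.
\item It is enough to allow a principal 1-form $\cS$ with components along the $dz^a$. Every axisymmetric solution is then \emph{strongly} embedded in an exact solution of the HJ equation, with an integrable flow.
\item For any family of solutions given by a Riemann--Hilbert problem, $\cS$ is the contour integral (\ref{main}), which is manifestly duality invariant. For solitons with any number of centers we obtain the algebraic expression (\ref{Srat}).
\item In every symmetric model, the rotating solutions in the Kerr orbit with a given extremality parameter $c\geq0$ and sense of rotation are flow lines of one elementary $H^*$-invariant form, eq.~(\ref{Skerr}). No solution appears in it.
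\end{enumerate}

The enlarged formalism is due to Lepage \cite{Lep}; see \cite{Kas,HK}. Its notion of a field of extremals is classical, and what is new here is the obstruction and the explicit solutions. For field theories with a single component, exact DWHJ functions were obtained from B\"acklund transformations in \cite{BWK}. We use the linear system of Belinski--Zakharov and Breitenlohner--Maison \cite{BZ,BM}. Our contour integral is a weighted version of the Malgrange form \cite{Mal,Ber}. Without the weight, that form defines the $\tau$-function, which is known to give the conformal factor of the metric \cite{BM,KN,MSW}. A different link between the linear system and the action, through four-dimensional Chern--Simons theory, was found in \cite{CW}.

Section \ref{hj} presents the formalism and a criterion for solving its HJ equation. Section \ref{axi} derives the obstruction, the strong embedding and the general formula. Section \ref{app} treats the Kerr orbit and the multicenter solutions, and Section \ref{concl} states the limits of the results. Two appendices contain the coordinates and the residue computation used in Section \ref{app}.

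\section{Hamilton--Jacobi formalism with a topological term}\label{hj}

We use Weyl coordinates $x^m=(\zeta,\rho)$, $\rho>0$, with $*d\zeta=d\rho$ and $*d\rho=-d\zeta$. Stationary axisymmetric solutions are governed by the Lagrangian \cite{BMG}
\begin{equation}
\cL=\frac\rho2\,G_{ab}(z)\,\partial_mz^a\,\partial_mz^b\,.\label{lag}
\end{equation}
The conformal factor of the metric follows from the $z^a$ by a quadrature. Let $\dd$ be the exterior derivative on the space of coordinates and fields, and consider on this space a 1-form
\begin{equation}
\cS=S^1dx^2-S^2dx^1+S_a\,\dd z^a\,.
\end{equation}
On a configuration $z(x)$, the form $\dd\cS$ becomes
\begin{equation}
\left(\partial_mS^m+P^m_a\,\partial_mz^a+B_{ab}\,\partial_1z^a\partial_2z^b\right)d^2x\,,\label{pull}
\end{equation}
where
\begin{equation}
P^m_a=\partial_aS^m-\epsilon^{mn}\partial_nS_a\,,\qquad B_{ab}=\partial_aS_b-\partial_bS_a\,.
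\end{equation}
Here $\epsilon^{12}=1$, and on $S^m$, $S_a$ the derivative $\partial_n$ acts at fixed $z$. Define
\begin{equation}
P_a=P^1_a+iP^2_a\,,\qquad \cG_{ab}=\rho\,G_{ab}+iB_{ab}\,.
\end{equation}
The matrix $\cG$ is hermitian. The first order equations and the HJ equation of Lepage's theory are
\begin{align}
\cG_{ab}\,(\partial_1+i\partial_2)z^b&=P_a\,,\label{first}\\
\partial_mS^m+\tfrac12\,P^\dagger\cG^{-1}P&=0\,.\label{HJ}
\end{align}
For $S_a=0$ they reduce to the DWHJ equations $\pi^m_a=\partial_aS^m$ and $\partial_mS^m+\mathcal H=0$, with $\pi^m_a=\rho\,G_{ab}\partial_mz^b$. The term $B_{ab}$ is part of a total derivative and does not alter the dynamics. It has no analogue when there is only one independent variable.

\subsection{Solving the HJ equation}

Let $z=\xi(x;p)$ be a family of configurations with parameters $p$. On the space of the $(x,p)$ we write $\dd=d+\delta$, where $d$ acts on $x$ and $\delta$ on $p$. The symbol $\simeq$ means equality up to terms $\delta p\wedge\delta p$, with arbitrary coefficients. The Poincar\'e--Cartan form of the family is
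\begin{equation}
\Theta=\frac\rho2\,G_{ab}\,(dz^a+2\,\delta z^a)\wedge *dz^b\,.\label{theta}
\end{equation}
We call $\cS$ a \emph{principal 1-form} of the family if
\begin{equation}
\dd\cS\simeq\Theta\,.\label{crit}
\end{equation}
We call the family a \emph{field} if $(x,p)\mapsto(x,z)$ is a diffeomorphism onto an open set. Its members are then the solutions of an integrable system $\partial_mz^a=v^a_m(z,x)$. We shall use the following form of Lepage's criterion.

\emph{If $\cS$ is a principal 1-form of a field, the members of the field solve the equations of motion and (\ref{first}). Wherever $\cG$ is invertible, $\cS$ solves (\ref{HJ}) identically in $z$ and $x$, and (\ref{first}) is equivalent to $\partial_mz^a=v^a_m$.}

To see this, note that $\delta z^a=\dd z^a-v^a_mdx^m$. Restricting (\ref{crit}) to fixed $x$ identifies the omitted term, so that $\dd\cS=\Theta+\frac12B_{ab}\,\delta z^a\wedge\delta z^b$. Now evaluate this on an arbitrary configuration, and set $\varepsilon=(\partial_1z-v_1)+i(\partial_2z-v_2)$. The form $\Theta$ gives the terms of $\cL$ of order zero and one in $\varepsilon$. Therefore
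\begin{equation}
\cL\,d^2x=\dd\cS+\tfrac12\,\varepsilon^\dagger\cG\,\varepsilon\;d^2x\,.\label{square}
\end{equation}
The action is a boundary term plus a quadratic form in $\varepsilon$, so configurations with $\varepsilon=0$ are extremals. Insert (\ref{pull}) in (\ref{square}). The derivative with respect to $\partial_mz$ at $\varepsilon=0$ gives $\cG(v_1+iv_2)=P$. The value at $\varepsilon=0$ then gives $\partial_mS^m+\frac12P^m_av^a_m=0$, which is (\ref{HJ}).

Condition (\ref{crit}) is preserved if we add to $\cS$ a closed form or a 1-form on parameter space. With the latter we can make $B$ vanish at a chosen point. For analytic data on a connected domain, invertibility of $\cG$ at one point implies it on a dense open set. The form $\cS$ then determines $v$ everywhere by continuity.

\section{The 2D effective Lagrangian and its principal 1-form}\label{axi}

We take the target to be one of the symmetric spaces $G_{(3)}/H^*$ obtained by time-like reduction \cite{BMG}, with $G_{(3)}$ simple and at least one vector field. All groups are taken connected. We work in a faithful matrix representation closed under hermitian conjugation. The Lie algebras decompose as
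\begin{equation}
\mathfrak g=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak g_{(4)}\oplus(\mathbf 2,\mathbf R)\,,\qquad
\mathfrak H^*=\mathbb RK\oplus\mathfrak H_{(4)}\oplus\mathfrak J\,.\label{dec}
\end{equation}
Here $\mathfrak{sl}(2,\mathbb R)$ is the Ehlers algebra and $K$ is its compact generator. The four-dimensional scalars span $G_{(4)}/H_{(4)}$, and $\mathbf R$ is the representation of the charges. The space $\mathfrak J$ consists of the Harrison generators, which are hermitian, and $\mathrm{ad}\,K$ is invertible on it.

Let $H_0$ be the Ehlers Cartan generator, with eigenvalues $\pm\frac12$ on the doublet. The central element $\eta=(-1)^{2H_0}$ of the Ehlers group defines the involution $\sigma(g)=\eta\,(g^\dagger)^{-1}\eta$, which fixes $H^*$. From a coset representative $\mathbb L$ we form
\begin{equation}
\cM=\mathbb L\,\sigma(\mathbb L)^{-1}\,,\qquad j=2J=\cM^{-1}d\cM\,.
\end{equation}
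This is the matrix of \cite{ADGT} multiplied by $\eta$, which only conjugates the currents. It equals $1$ at the origin $O$, and $H^*$ acts on it by conjugation. With $k=1/(2\Tr H_0^2)$ we have
\begin{equation}
\cL\,d^2x=\frac{k\rho}8\,\Tr(j\wedge *j)\,,\qquad
\Theta=\frac{k\rho}8\,\Tr\left[(j+2\cM^{-1}\delta\cM)\wedge *j\right]\,.\label{thetaM}
\end{equation}

\subsection{Conserved quantities and an obstruction to the DWHJ description}\label{obs}

For a solution which tends to $O$ at infinity, the matrices $Q$ and $Q_\psi$ of \cite{ADGT} appear in the expansions
\begin{equation}
\cM=1-\frac{2Q}r+O(r^{-2})\,,\qquad J_\theta=\frac{Q_\psi}{r^2}\,\sin\theta+O(r^{-3})\,.\label{asy}
\end{equation}
Their commutator constrains the DWHJ description as follows.

\emph{Suppose that functions $S^m(z,x)$ of class $C^2$ satisfy $\pi^m_a=\partial_aS^m$ on the solutions $h\cdot\xi$, for all $h$ near the identity of $H^*$. Then $[Q,Q_\psi]$ lies in the center of $\mathfrak H^*$.}

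The hypothesis holds in particular if $\xi$ is a flow line of $H^*$-invariant functions $S^m$. The HJ equation is not assumed.

For the proof, note that $\sigma(\cM)=\cM^{-1}$ gives $\sigma(J)=-\cM J\cM^{-1}$. The $\mathfrak H^*$-component of the current is therefore
\begin{equation}
J^{\mathfrak H}=\tfrac12\left(J-\cM J\cM^{-1}\right)\,.\label{JH}
\end{equation}
Contracting $\pi^m_a$ with the Killing vector of $X\in\mathfrak H^*$ gives $-k\rho\,\Tr(XJ^{\mathfrak H}_m)$. Now fix $x$ and $m$, and regard $S^m(h\cdot\xi(x),x)$ as a function of $h$. By hypothesis its differential is
\begin{equation}
-k\rho\,\Tr\left(J^{\mathfrak H}_m\,h^{-1}\delta h\right)\,,
\end{equation}
with $J$ evaluated on $\xi$. This form must be closed. The Maurer--Cartan equation then gives $\Tr(J^{\mathfrak H}_m[X,X'])=0$ for all $X,X'\in\mathfrak H^*$. The trace form is non-degenerate on $\mathfrak H^*$, so $J^{\mathfrak H}_m$ is central at every point. Finally, (\ref{asy}) and (\ref{JH}) give
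\begin{equation}
J^{\mathfrak H}_\theta=\frac{[Q,Q_\psi]}{r^3}\,\sin\theta+O(r^{-4})\,,
\end{equation}
and the claim follows.

For a rotating Kerr solution, $Q$ and $Q_\psi$ are non-zero orthogonal vectors in the non-compact plane of the Ehlers algebra \cite{ADGT}. Their commutator is a non-zero multiple of $K$, which does not commute with $\mathfrak J$. Being non-central is preserved by conjugation. Hence \emph{no rotating solution in the Kerr orbit is a flow line of an $H^*$-invariant DWHJ flow}. The invariant function $\mathcal W_3$ found for static solutions in Appendix B of \cite{ADGT} has no rotating counterpart with $S_a=0$.

\subsection{Strong embedding of an arbitrary solution}\label{strong}

Let $\xi$ be any solution on a simply connected domain. Let $k^a_A$ be the Killing vectors of a basis $T_A$ of $\mathfrak g$. Conservation of the currents allows us to define potentials $\chi_A(x)$, vanishing at a point $x_0$, and we also choose a 1-form $\cS_0(x)$:
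\begin{equation}
d\chi_A=-\rho\,G_{ab}\,k^a_A\,{*d\xi^b}\,,\qquad d\cS_0=\cL(\xi)\,d^2x\,.
\end{equation}
Then a principal 1-form of the family $z=g\cdot\xi(x)$ is
\begin{equation}
\cS=\cS_0+\chi_A\,\vartheta^A\,,\qquad g^{-1}\delta g=\vartheta^AT_A\,.\label{Sorbit}
\end{equation}
In fact $g$ is an isometry, so $\Theta=d\cS_0-\vartheta^A\wedge d\chi_A$, and $\dd\cS-\Theta=\chi_A\,\delta\vartheta^A\simeq0$.

Where $\partial_t$ is time-like, $\xi$ lies in the physical patch of the target. A solvable subgroup acts simply transitively on this patch, and $\mathbb L$ can be chosen in it. Restricting $g$ to this subgroup gives a field, with
\begin{equation}
g=\mathbb L(z)\,\mathbb L(\xi(x))^{-1}\,.
\end{equation}
We have $B=0$ at $x=x_0$, and $\xi$ is analytic by elliptic regularity. Thus (\ref{square}) holds \emph{for all $z$ in the physical patch}, and (\ref{HJ}) holds on the dense open set where $\cG$ is invertible.

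To first order in $z-\xi$, and up to an exact form, (\ref{Sorbit}) is
\begin{equation}
\cS_0+(z-\xi)^a\,\pi^m_a\,\epsilon_{mn}dx^n\,.
\end{equation}
This is the weak embedding of \cite{ADGT}. The form (\ref{Sorbit}) is invariant when $G_{(3)}$ acts simultaneously on $z$, on $\xi$ and on the solvable subgroup. It still refers to one solution $\xi$, and we now remove this restriction.

\subsection{A duality invariant expression for the principal 1-form}\label{general}

Introduce the spectral parameters $t$ and $w$, related by
\begin{equation}
w=\zeta+\frac\rho2\left(t-\frac1t\right)\,.\label{w}
\end{equation}
From now on $\dd$, $d$ and $\delta$ act at fixed $t$, and a prime denotes $\partial_t$. Let $\mathcal C$ be a finite union of disjoint, oriented, simple closed curves avoiding $t=0,\pm i,\infty$, and locally independent of $(x,p)$. On each curve let $M(w;p)$ be an invertible matrix, holomorphic in $w$. We assume that the Riemann--Hilbert problem
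\begin{equation}
\Psi_+=M\,\Psi_-\quad\text{on }\mathcal C\,,\qquad\Psi(\infty)=1\label{RH}
\end{equation}
has a solution which is smooth in $(x,p)$, and holomorphic and invertible in $t$ on each side of $\mathcal C$ up to the contour. The side $+$ is on the left. Then $\cM=\Psi(0)$ solves the field equations, as we check below.

In the standard case $\mathcal C$ is a single curve around $t=0$, and $M$ is the monodromy matrix of \cite{BM}; see also \cite{KKV,CCMN}. Our main formula is the following.

\emph{For any such family, a principal 1-form is}
\begin{equation}
\boxed{\;\cS=\frac k4\oint_{\mathcal C}\frac{dt}{2\pi i}\;w\;\Tr\left(\Psi_+'\Psi_+^{-1}\;\dd M\,M^{-1}+\Psi_-'\Psi_-^{-1}\;M^{-1}\dd M\right).\;}\label{main}
\end{equation}
The proof works for arbitrary complex matrices, with $\Theta$ defined by (\ref{thetaM}). For a real family one takes the real part of $\cS$.

We first recall the linear system. Set
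\begin{equation}
\omega=\Psi^{-1}\dd\Psi\,,\qquad C=\Psi^{-1}\Psi'\,,\qquad V=\Psi^{-1}\delta\Psi\,,
\end{equation}
\begin{equation}
\kappa=\frac{dw}{w'}=\frac{2t^2d\zeta+t(t^2-1)\,d\rho}{\rho\,(1+t^2)}\,,
\end{equation}
and write $\jump f=f_+-f_-$. Since $M$ depends on $x$ and $t$ only through $w$,
\begin{equation}
\jump\omega=\jump C\,\kappa+\jump V\,.\label{jump}
\end{equation}
Hence $\Lambda=\omega-C\kappa-V$ has no jump and is rational in $t$. It vanishes at infinity and equals $j$ at $t=0$. Its only possible poles are simple ones at $t=\pm i$, with residues proportional to $d\zeta\pm i\,d\rho$. These properties give
\begin{equation}
\Lambda=\frac{j+t\,{*j}}{1+t^2}\,.\label{lax}
\end{equation}
The form $\Lambda$ is $\Psi^{-1}d\Psi$ at fixed $w$. The term of order $t$ in its flatness condition is the field equation $d(\rho\,{*j})=0$.

The trace in (\ref{main}) equals $\mu=\Tr\left((C_++C_-)\jump\omega\right)$. From the Maurer--Cartan equations and the identity $\dd(\Psi'\Psi^{-1})=\Psi\,\omega'\,\Psi^{-1}$ we find
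\begin{equation}
\dd\mu=\Tr\left((\omega_+'+\omega_-')\wedge\jump\omega+\jump C\,\jump\omega\wedge\jump\omega\right)\,.
\end{equation}
Insert (\ref{jump}) in the last term. The parts containing $\kappa$ cancel under the trace, so this term is $\simeq0$. Expanding the first term gives
\begin{equation}
\dd\mu\simeq\jump{\Tr\,\omega'\wedge\omega}+\left(\Tr\,\omega_-\wedge\omega_+\right)'\,.\label{dmu}
\end{equation}
Next put $Z=\kappa\wedge\Tr(C_-V_+-C_+V_-)$. From $\omega_\pm=\Lambda+C_\pm\kappa+V_\pm$ we get
\begin{align}
\Tr\,\omega_-\wedge\omega_+&\simeq\jump{\Tr\,\Lambda\wedge\omega}+Z\,,\\
dw\wedge\mu&=dw\wedge\jump{\Tr\,CV}+w'Z\,.
\end{align}
Now differentiate (\ref{main}) and integrate the last term of (\ref{dmu}) by parts. The two terms containing $Z$ cancel, and what remains is a pure jump:
\begin{equation}
\dd\cS\simeq\frac k4\oint_{\mathcal C}\frac{dt}{2\pi i}\,\jump f\,,\qquad
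f=\Tr\left(w\,\omega'\wedge\omega-w'\Lambda\wedge\omega+dw\wedge CV\right)\,.
\end{equation}

Since $w'\Lambda=\rho\,(j+t\,{*j})/(2t^2)$, the only pole of $f$ is at $t=0$. At infinity $\omega,V=O(t^{-1})$ and $C=O(t^{-2})$, so $f=O(t^{-2})$. The integral is therefore the residue at the origin. Denoting values at $t=0$ by a subscript, we have
\begin{equation}
\omega_0=j+V_0\,,\qquad\omega_0'=*j-C_0\,\frac{d\rho}\rho+V_0'\,,\qquad V_0=\cM^{-1}\delta\cM\,.
\end{equation}
It follows that
\begin{align}
\mathop{\rm Res}_{t=0}f&=-\frac\rho2\,\Tr\left(\omega_0'\wedge\omega_0+j\wedge\omega_0'+*j\wedge\omega_0\right)-\frac12\,d\rho\wedge\Tr\,C_0V_0\nonumber\\
&=-\frac\rho2\,\Tr\left((*j+V_0')\wedge V_0+*j\wedge(j+V_0)\right)\nonumber\\
&\simeq\frac\rho2\,\Tr\left((j+2V_0)\wedge *j\right)\,.
\end{align}
By (\ref{thetaM}) this is $4\Theta/k$, which proves (\ref{crit}).

In the standard case a constant $g\in G_{(3)}$ acts as
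\begin{equation}
M\to gM\sigma(g)^{-1}\,,\quad\Psi_+\to g\Psi_+\sigma(g)^{-1}\,,\quad\Psi_-\to\sigma(g)\Psi_-\sigma(g)^{-1}\,.
\end{equation}
Both traces in (\ref{main}) are unchanged, so $\cS$ is $G_{(3)}$-invariant. In particular, if a field is stable under a subgroup of $G_{(3)}$, then $\cS(z,x)$ is invariant under that subgroup acting on $z$ alone. For a larger family, (\ref{main}) restricts to a principal 1-form of every subfamily which is a field. The remaining parameters then enter $\cS(z,x)$ as constants.

\section{Application to rotating black holes}\label{app}

\subsection{The principal 1-form for the Kerr orbit}\label{kerr}

For a single center the parameters can be eliminated explicitly in favor of the fields. The neutral configurations span the submanifold
\begin{equation}
\mathcal N=\frac{\mathrm{SL}(2,\mathbb R)}{\mathrm{SO}(2)}\times\frac{G_{(4)}}{H_{(4)}}\,,\qquad
\tfrac12\,ds^2=\frac{|du|^2}{(|u|^2-1)^2}+\tfrac12\,ds^2_{(4)}\,.
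\end{equation}
Here $(u-1)/(u+1)$ is the Ernst potential, and we normalize $K$ so that $e^{\epsilon K}$ maps $u$ to $e^{i\epsilon}u$. We represent a point of the second factor by $e^Y$, with $Y\in\mathfrak g_{(4)}$ hermitian, and set $|Y|^2=k\,\Tr\,Y^2$. Appendix \ref{coord} shows that
\begin{equation}
z=e^b\cdot(u,e^Y)\,,\qquad b\in\mathfrak J\,,\label{chart}
\end{equation}
defines coordinates on a connected, $H^*$-invariant open set $\mathcal V$. This set contains all points with $Y=0$ and $1<|u|<\infty$. We denote by $\cA$ the component of $e^{-b}\dd e^b$ along $K$ in the decomposition (\ref{dec}).

Fix $c\geq0$ and introduce spheroidal coordinates $R>c$ and $y=\cos\theta$:
\begin{equation}
\zeta=Ry\,,\qquad\rho^2=\Delta\,(1-y^2)\,,\qquad\Delta=R^2-c^2\,.
\end{equation}
Let $\tau(R)$ vanish at infinity and obey $d\tau=dR/\Delta$. Then
\begin{equation}
\rho\,{*dR}=-\Delta\,dy\,,\qquad\rho\,{*dy}=(1-y^2)\,dR\,,\qquad\rho\,{*d\tau}=-dy\,.\label{star}
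\end{equation}
On the region $z\in\mathcal V$, $c|u|<R$, and for a fixed choice of sign, we define three \emph{functions of the fields and the coordinates}:
\begin{equation}
\alpha=\pm\sqrt{\frac{R^2-c^2|u|^2}{|u|^2-y^2}}\,,\qquad\nu=\arg\frac u{R+i\alpha y}\,,\qquad\tilde\Delta=\Delta-\alpha^2(1-y^2)\,.\label{alpha}
\end{equation}

\emph{The $H^*$-invariant 1-form}
\begin{equation}
\boxed{\;\cS=\frac{\alpha^2R\,dy+c^2y\,dR}{\tilde\Delta}+\frac{\alpha\,(1-y^2)}{|u|^2-1}\,(\dd\nu+\cA)-\frac{|Y|^2}{2\tau}\,dy\;}\label{Skerr}
\end{equation}
\emph{satisfies (\ref{square}) on the whole region. The matrix $\cG$ is invertible on a dense open subset, where $\cS$ solves the HJ equation (\ref{HJ}). The first order equations are the integrable system}
\begin{equation}
du=u\,\frac{dR+i\alpha\,dy}{R+i\alpha y}\,,\qquad db=0\,,\qquad dY=Y\,\frac{d\tau}\tau\,.\label{flow}
\end{equation}

To prove this, put $m_0=\sqrt{c^2+\alpha^2}$ and consider the family
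\begin{equation}
u=e^{i\nu}\,\frac{R+i\alpha y}{m_0}\,,\qquad Y=\tau\,\Sigma\,,\label{leaves}
\end{equation}
with parameters $p=(\alpha,\nu,b,\Sigma)$. At fixed $x$, $|u|^2$ has negative derivative with respect to $\alpha^2$, and solving for the parameters gives (\ref{alpha}). So the family is a field, and its members are the solutions of (\ref{flow}).

We now compute $\Theta$. A variation of $b$ acts, after undoing the isometry $e^b$, as the Killing vector of $e^{-b}\delta e^b$. Its $\mathfrak J$-component is orthogonal to $\mathcal N$, because $\eta$ fixes $\mathcal N$ and reverses $\mathfrak J$. Its $\mathfrak H_{(4)}$-component preserves $|Y|$ and is orthogonal to the radial geodesic $e^{\tau\Sigma}$. The only effect of $\delta b$ on $\Theta$ is therefore the shift $\delta\nu\to\delta\nu+\cA$. From (\ref{star}) and (\ref{leaves}) we have $|u|^2-1=\tilde\Delta/m_0^2$ and
\begin{equation}
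\rho\,{*du}=\frac{e^{i\nu}}{m_0}\left(-\Delta\,dy+i\alpha(1-y^2)\,dR\right)\,,\qquad
\frac{\partial u}{\partial\alpha}=\frac{e^{i\nu}}{m_0^3}\left(-\alpha R+ic^2y\right)\,.
\end{equation}
Using the Gauss lemma for the factor $G_{(4)}/H_{(4)}$, we obtain
\begin{align}
\Theta={}&\frac{m_0^2\left(\Delta+\alpha^2(1-y^2)\right)}{\tilde\Delta^2}\,dy\wedge dR
+\frac{2\alpha\,\delta\alpha}{\tilde\Delta^2}\wedge\left(R\Delta\,dy+c^2y(1-y^2)\,dR\right)\nonumber\\
&+\frac{2\alpha m_0^2}{\tilde\Delta^2}\,(\delta\nu+\cA)\wedge\left(y\Delta\,dy+R(1-y^2)\,dR\right)
-\tfrac12\,\dd\!\left(\tau|\Sigma|^2\right)\wedge dy\,.\label{thetaK}
\end{align}

The first line is $\dd$ of the first term of (\ref{Skerr}). Indeed, in the variables $(R,y,\alpha)$,
\begin{equation}
\partial_y\frac{c^2y}{\tilde\Delta}-\partial_R\frac{\alpha^2R}{\tilde\Delta}=\frac{m_0^2\left(\Delta+\alpha^2(1-y^2)\right)}{\tilde\Delta^2}\,,
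\end{equation}
\begin{equation}
\partial_\alpha\frac{\alpha^2}{\tilde\Delta}=\frac{2\alpha\Delta}{\tilde\Delta^2}\,,\qquad
\partial_\alpha\frac1{\tilde\Delta}=\frac{2\alpha(1-y^2)}{\tilde\Delta^2}\,.
\end{equation}
The second term of (\ref{Skerr}) gives the third term of (\ref{thetaK}), up to terms $\delta p\wedge\delta p$, because
\begin{equation}
d\,\frac{1-y^2}{\tilde\Delta}=-\frac2{\tilde\Delta^2}\left(y\Delta\,dy+R(1-y^2)\,dR\right)\,.
\end{equation}
The last terms agree since $|Y|^2/\tau=\tau|\Sigma|^2$. This proves (\ref{crit}).

As $y\to1$ at fixed $z$ and $R$, (\ref{Skerr}) gives $B=O(\rho^2)$. So $\cG$ is invertible near the axis, and by analyticity on a dense open set. Finally, for $h\in H^*$ write $h\,e^b=e^{\hat b}e^{\epsilon K}h_{(4)}$ with $h_{(4)}\in H_{(4)}$. Then $|u|$ and $|Y|$ are unchanged, $\nu\to\nu+\epsilon$ and $\cA\to\cA-\dd\epsilon$. Hence $\cS$ is $H^*$-invariant, and the proof is complete.

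\subsection{Relation to the Kerr--Newman--NUT solutions}

For $b=\Sigma=0$, eq.~(\ref{leaves}) is the Kerr--NUT solution with extremality parameter $c$ and rotation parameter $\alpha$. The condition $|u|>1$ selects the exterior of its ergosurface. The solutions of (\ref{flow}) with $Y=0$ are thus exactly the $H^*$-transforms of the rotating Kerr solutions with the given $c$ and sign of $\alpha$. For $c=0$ they are the extremal over-rotating ones. On these solutions the function $\alpha^2(z,x)$ is constant and equals the invariant $\Tr\,Q_\psi^2/\Tr\,Q^2$ of \cite{ADGT}. Other values of the moduli at infinity are reached by acting with $G_{(3)}$.

In Einstein--Maxwell theory $Y$ is absent. Write the two Ernst potentials as $(\hat u-1)/(\hat u+1)$ and $v/(\hat u+1)$. A Harrison transformation maps the homogeneous coordinates $(1,0,u)$ to $(\lambda,\lambda v,u)$, with $\lambda=(1-|v|^2)^{-1/2}$. Therefore
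\begin{equation}
u=\frac{\hat u}{\sqrt{1-|v|^2}}\,,\qquad\cA=\frac{\mathrm{Im}(\bar v\,\dd v)}{1-|v|^2}\,.
\end{equation}
With these substitutions (\ref{Skerr}) describes the dyonic Kerr--Newman--NUT family. The corresponding functions in \cite{ADGT} contain all five parameters of the solution and an unevaluated integral. In (\ref{Skerr}) only $c$ appears.

\subsection{Multicenter solutions}\label{multi}

Soliton solutions, with any number of centers on the axis, have a rational monodromy matrix \cite{BZ,KKV}. Extremal centers, including under-rotating ones, give poles of higher order \cite{CCMN}. Any rational matrix with $M(\infty)=1$ can be written as \cite{BGK}
\begin{equation}
M(w)=1+F\gamma^{-1}(w-W)^{-1}E\,,\qquad W\gamma-\gamma\widetilde W=EF\,.\label{real}
\end{equation}
Here $W$, $\widetilde W$ and $\gamma$ are $n\times n$ matrices for some $n$, and $E$, $F$ are rectangular. The poles of $M$ are among the eigenvalues of $W$, and those of $M^{-1}$ among the eigenvalues of $\widetilde W$. We keep $W$ and $\widetilde W$ fixed, just as $c$ was fixed above. The matrices $E$, $F$ and $\gamma$ depend on the parameters.

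Let $t(w)$ be a branch of the inverse of (\ref{w}), holomorphic near these eigenvalues. Define
\begin{equation}
T=t(W)\,,\qquad\widetilde T=t(\widetilde W)\,,\qquad\Gamma=\frac\rho2\left(\gamma+T^{-1}\gamma\,\widetilde T^{-1}\right)\,.\label{Gamma}
\end{equation}

\emph{Wherever $\Gamma$ is invertible, the solution is $\cM=1+F\widetilde T^{-1}\Gamma^{-1}E$. With $X=\delta E\,F-dT\,\Gamma$, a principal 1-form of the family is}
\begin{equation}
\cS=\frac k2\,\Tr\left[\widetilde W\,\Gamma^{-1}\dd\Gamma+\frac\rho2\,\Gamma^{-1}\left(X+T^{-1}X\,\widetilde T^{-1}\right)\right]+\frac{kn}2\,\zeta\,\frac{d\rho}\rho\,.\label{Srat}
\end{equation}
The proof is in Appendix \ref{res}. There is no restriction on the group or on the order of the poles, so the formula also applies to maximal supergravity.

The structure is clearest when $W=\mathrm{diag}(w_i)$ and $\widetilde W=\mathrm{diag}(\tilde w_l)$ have $2n$ distinct eigenvalues. In terms of the rows $E_i$ and the columns $F_l$ one then has $\Gamma_{il}=E_iF_l/(t_i-\tilde t_l)$, and
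\begin{equation}
\cS=\frac k2\left(\sum_iw_i\,\dd_i+\sum_l\tilde w_l\,\tilde\dd_l\right)\log\det\Gamma+\frac{kn}2\,\zeta\,\frac{d\rho}\rho\,.\label{Stau}
\end{equation}
Here $\dd_i$ differentiates only $t_i$ and $E_i$, and $\tilde\dd_l$ only $\tilde t_l$ and $F_l$. Apart from the last term, $\cS$ is the logarithmic differential of the soliton determinant, with each soliton weighted by its position.

\section{Conclusions}\label{concl}

We have shown that rotating black holes in symmetric supergravities have a first order description with the three properties of the static one. The components $S_a$ are needed for this, because $[Q,Q_\psi]$ is not central on the Kerr orbit. Once they are included, every axisymmetric solution is strongly embedded. The principal 1-form is given by (\ref{main}) for general Riemann--Hilbert data, by (\ref{Srat}) for solitons, and by (\ref{Skerr}) for the Kerr orbit.

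The results have the following limits. The obstruction of Section \ref{obs} does not exclude non-invariant DWHJ functions adapted to one solution. The form (\ref{Skerr}) was constructed outside the ergosurface and for $\alpha\neq0$; the static solutions lie on the boundary of its domain. For several centers, (\ref{Srat}) is explicit in the soliton parameters. To write it in terms of the $z^a$ one must select a subfamily which is a field and invert an algebraic map. It does not decide which multicenter solutions are free of struts. Finally, $\cG$ is indefinite, so (\ref{square}) does not bound the action. It would be interesting to repeat the construction for the reduction along $\partial_\varphi$, where the target is Riemannian and such a bound might follow.

\appendix

\section{Coordinates adapted to the Kerr orbit}\label{coord}

Let $\ell=\log\frac{|u|+1}{|u|-1}$, and let $\|Y\|$ be the largest modulus of an eigenvalue of $Y$ on $\mathbf R$. We define $\mathcal V$ as the image under (\ref{chart}) of the connected set
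\begin{equation}
b\in\mathfrak J\,,\qquad1<|u|<\infty\,,\qquad\|Y\|<\ell/2\,.
\end{equation}
It is $H^*$-invariant by the Cartan decomposition $H^*=e^{\mathfrak J}\,\mathrm U(1)\,H_{(4)}$.

The point $(u,e^Y)$ has coset representative $e^{X_0}$, where $X_0-Y$ is a $\mathrm U(1)$-rotation of $-\ell H_0$. On $(\mathbf2,\mathbf R)$ the eigenvalues of $\mathrm{ad}X_0$ are $\pm\ell/2$ plus an eigenvalue of $Y$, so none vanishes. The Killing vector of $b\in\mathfrak J$ at this point corresponds to $-\sinh(\mathrm{ad}X_0)\,b$. These vectors are therefore independent, and they span the normal space to $\mathcal N$. Hence (\ref{chart}) is a local diffeomorphism.

It is also injective. Since $\mathfrak g$ is simple, $\mathfrak g_{(4)}$ acts faithfully on $\mathbf R$. The eigenvalues of $\mathrm{ad}X_0$ on $\mathfrak g_{(4)}$ are thus differences of eigenvalues of $Y$, of modulus less than $\ell$. The same bound holds on $(\mathbf2,\mathbf R)$. So the extreme eigenvalues of $\cM=e^be^{2X_0}e^{-b}$ in the adjoint representation are $e^{\pm2\ell}$, and they are simple. Their eigenvectors generate $e^b\,\mathfrak{sl}(2,\mathbb R)\,e^{-b}$. The central element of the corresponding subgroup is $e^b\eta\,e^{-b}=e^{2b}\eta$. This determines the hermitian matrix $b$, and then $u$ and $Y$.

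\section{The principal 1-form for a rational monodromy matrix}\label{res}

\subsection{The factorization}

Eqs.~(\ref{w}), (\ref{real}) and (\ref{Gamma}) imply $T\Gamma-\Gamma\widetilde T=EF$. Using this relation, one finds for the matrix
\begin{equation}
\Psi=1-F(t-\widetilde T)^{-1}\Gamma^{-1}E
\end{equation}
that $\det\Psi=\det(t-T)/\det(t-\widetilde T)$ and
\begin{equation}
\Psi^{-1}=1+F\Gamma^{-1}(t-T)^{-1}E\,,\qquad
\Psi'\Psi^{-1}=F(t-\widetilde T)^{-1}\Gamma^{-1}(t-T)^{-1}E\,.\label{logder}
\end{equation}
Moreover $w-W=\frac\rho{2t}(t-T)(t+T^{-1})$, which gives
\begin{equation}
M\Psi=1+F\gamma^{-1}(1+tT)^{-1}\gamma\,\widetilde T^{-1}\Gamma^{-1}E\,.
\end{equation}
The determinant of this matrix is $\det(t+\widetilde T^{-1})/\det(t+T^{-1})$. Take a curve which encloses $0$ and the eigenvalues of $T$ and $\widetilde T$, but not those of $-T^{-1}$ and $-\widetilde T^{-1}$. Then $\Psi_-=\Psi$ and $\Psi_+=M\Psi$ solve (\ref{RH}). The value $\Psi_+(0)=\Psi(0)$ is the matrix $\cM$ of Section \ref{multi}.

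\subsection{Distinct eigenvalues}

Suppose that $W$ and $\widetilde W$ have $2n$ distinct eigenvalues, and diagonalize them by constant transformations. We apply (\ref{main}) to a contour made of small counterclockwise circles around the $t_i$ and the $\tilde t_l$, keeping $\Psi$ outside them. The analogous computation without the weight $w$ is familiar from Schlesinger transformations \cite{JM}.

Rescaling $E_i$ by a function of $p$ leaves $\Psi$ unchanged and adds a closed form to (\ref{Stau}). So we may assume locally that $E_i\,q=1$ for a constant column $q$. Set
\begin{equation}
s=w-w_i=\frac\rho2\,(t-t_i)\left(1+\frac1{t\,t_i}\right)\,,\qquad D=1+(s-1)\,qE_i\,.\label{s}
\end{equation}
We have $E_i\Psi(t_i)=0$, and $\det\Psi$ has a simple zero at $t_i$. So $D^{-1}\Psi$ is holomorphic and invertible inside the circle, and the jump matrix there is $D^{-1}$. The trace in (\ref{main}) becomes
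\begin{equation}
\mu=\Tr\left[(D'D^{-1}-2\Psi'\Psi^{-1})\,\dd D\,D^{-1}\right]\,,\quad
\dd D\,D^{-1}=\frac{dw}s\,qE_i+(s-1)\,q\,\delta E_i\,.
\end{equation}
Expanding (\ref{logder}) at $t_i$ gives
\begin{align}
E_i\Psi'\Psi^{-1}q&=\frac1{t-t_i}+\partial_{t_i}\log\det\Gamma+O(t-t_i)\,,\\
\mathop{\rm Res}_{t=t_i}\,\delta E_i\,\Psi'\Psi^{-1}q&=\sum_l\frac{\delta E_i\,F_l}{t_i-\tilde t_l}\,(\Gamma^{-1})_{li}\,.
\end{align}
The second expression is the variation of $\log\det\Gamma$ with respect to $E_i$. Using (\ref{s}) to expand $w'/s$ and $dw/s$, we obtain
\begin{equation}
\mathop{\rm Res}_{t=t_i}\,w\mu=2w_i\,\dd_i\log\det\Gamma+w'(t_i)\,dt_i-w_i\left(\frac{d\rho}\rho-\frac{2\,dt_i}{t_i(1+t_i^2)}\right)\,.
\end{equation}
The last term is closed. Also $w'(t_i)\,dt_i=-d\zeta-(w_i-\zeta)\,d\rho/\rho$, which is $\zeta\,d\rho/\rho$ plus a closed form.

The substitution $\Psi\to(\Psi^{-1})^{\mathsf T}$ preserves $\mu$. It exchanges $(t_i,E_i)$ with $(\tilde t_i,F_i^{\mathsf T})$ and maps $\Gamma$ to $-\Gamma^{\mathsf T}$. The points $\tilde t_l$ therefore contribute in the same way. Summing the $2n$ residues gives (\ref{Stau}), up to a closed form. This coincides with (\ref{Srat}), because
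\begin{equation}
(w_i\,\dd_i+\tilde w_l\,\tilde\dd_l)\,\Gamma_{il}=\tilde w_l\,\dd\Gamma_{il}+\frac{w_i-\tilde w_l}{t_i-\tilde t_l}\,X_{il}\,,\qquad
\frac{w_i-\tilde w_l}{t_i-\tilde t_l}=\frac\rho2\left(1+\frac1{t_i\tilde t_l}\right)\,.
\end{equation}

\subsection{Coinciding eigenvalues}

In the general case choose constant matrices $W_1$ and $\widetilde W_1$ such that $W+\epsilon^2W_1$ and $\widetilde W+\epsilon^2\widetilde W_1$ have $2n$ distinct eigenvalues for small $\epsilon\neq0$. Keep $\gamma$, and enlarge the rectangular matrices to
\begin{equation}
E_\epsilon=\begin{pmatrix}E&\ \epsilon\,(W_1\gamma-\gamma\widetilde W_1)\end{pmatrix}\,,\qquad
F_\epsilon=\begin{pmatrix}F\\ \epsilon\,\mathbf 1_n\end{pmatrix}\,.
\end{equation}
The constraint in (\ref{real}) still holds. Section \ref{general} applies to arbitrary matrices, so (\ref{Srat}) satisfies (\ref{crit}) for small $\epsilon\neq0$. Both sides of (\ref{crit}) are continuous in $\epsilon$. At $\epsilon=0$ the solution is $\cM\oplus\mathbf 1_n$, which has the same $\Theta$ as $\cM$. This proves (\ref{Srat}) in general.

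\begin{thebibliography}{99}\small

\bibitem{CD} A.~Ceresole and G.~Dall'Agata, \emph{Flow equations for non-BPS extremal black holes}, hep-th/0702088.

\bibitem{PSVV} J.~Perz, P.~Smyth, T.~Van Riet and B.~Vercnocke, \emph{First-order flow equations for extremal and non-extremal black holes}, arXiv:0810.1528.

\bibitem{ADOT} L.~Andrianopoli, R.~D'Auria, E.~Orazi and M.~Trigiante, \emph{First order description of $D=4$ static black holes and the Hamilton--Jacobi equation}, arXiv:0905.3938.

\bibitem{GGKP} P.~Galli, K.~Goldstein, S.~Katmadas and J.~Perz, \emph{First-order flows and stabilisation equations for non-BPS extremal black holes}, arXiv:1012.4020.

\bibitem{Yer} A.~Yeranyan, \emph{Multi-centered black hole flows}, arXiv:1205.5618.

\bibitem{BK} G.~Bossard and S.~Katmadas, \emph{Duality covariant non-BPS first order systems}, arXiv:1205.5461.

\bibitem{ADGT} L.~Andrianopoli, R.~D'Auria, P.~Giaccone and M.~Trigiante, \emph{Rotating black holes, global symmetry and first order formalism}, arXiv:1210.4047.

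\bibitem{Lep} Th.~Lepage, \emph{Sur les champs g\'eod\'esiques du calcul des variations}, Bull. Acad. Roy. Belg. Cl. Sci. 22 (1936) 716.

\bibitem{Kas} H.~A.~Kastrup, \emph{Canonical theories of Lagrangian dynamical systems in physics}, Phys. Rept. 101 (1983) 1.

\bibitem{HK} F.~H\'elein and J.~Kouneiher, \emph{Covariant Hamiltonian formalism for the calculus of variations with several variables: Lepage--Dedecker versus de Donder--Weyl}, math-ph/0401046.

\bibitem{BWK} W.~B\"ottger, H.~Wissowski and H.~A.~Kastrup, \emph{Constructing solutions of Hamilton--Jacobi equations for 2D fields with one component by means of B\"acklund transformations}, hep-th/9502005.

\bibitem{BZ} V.~A.~Belinski and V.~E.~Zakharov, \emph{Stationary gravitational solitons with axial symmetry}, Sov. Phys. JETP 50 (1979) 1.

\bibitem{BM} P.~Breitenlohner and D.~Maison, \emph{On the Geroch group}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987) 215.

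\bibitem{Mal} B.~Malgrange, \emph{Sur les d\'eformations isomonodromiques I}, Progr. Math. 37 (1983) 401.

\bibitem{Ber} M.~Bertola, \emph{The dependence on the monodromy data of the isomonodromic tau function}, Commun. Math. Phys. 294 (2010) 539.

\bibitem{KN} D.~Korotkin and H.~Nicolai, \emph{Separation of variables and Hamiltonian formulation for the Ernst equation}, hep-th/9412072.

\bibitem{MSW} L.~J.~Mason, M.~A.~Singer and N.~M.~J.~Woodhouse, \emph{Tau-functions, twistor theory, and quantum field theory}, math-ph/0105038.

\bibitem{CW} L.~T.~Cole and P.~Weck, \emph{Integrability in gravity from Chern--Simons theory}, arXiv:2407.08782.

\bibitem{BMG} P.~Breitenlohner, D.~Maison and G.~W.~Gibbons, \emph{4-dimensional black holes from Kaluza--Klein theories}, Commun. Math. Phys. 120 (1988) 295.

\bibitem{KKV} D.~Katsimpouri, A.~Kleinschmidt and A.~Virmani, \emph{Inverse scattering and the Geroch group}, arXiv:1211.3044.

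\bibitem{CCMN} M.~C.~C\^amara, G.~L.~Cardoso, T.~Mohaupt and S.~Nampuri, \emph{A Riemann--Hilbert approach to rotating attractors}, arXiv:1703.10366.

\bibitem{BGK} H.~Bart, I.~Gohberg and M.~A.~Kaashoek, \emph{Minimal Factorization of Matrix and Operator Functions}, Birkh\"auser, 1979.

\bibitem{JM} M.~Jimbo and T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II}, Physica D 2 (1981) 407.

\end{thebibliography}

\end{document}
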